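\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\id}{id}
\newcommand{\Autbr}{\Aut^{\mathrm{br}}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
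\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cond}{/\!\!/}

\title[Pivotal structures and simple factors]{Pivotal structures of the Drinfeld center\\ and the simple factors of a fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the existence problem for spherical structures of Drinfeld centers to simple braided fusion categories. Namely, every braided fusion category over $\mathbb{C}$ is spherical if and only if, in every simple one, a distinguished object is equivariant under all braided autoequivalences. As a consequence, the center is modular, and the double dual functor is inner, for a large class of fusion categories that is closed under group extensions and Morita equivalence. We also prove that every Witt class contains a modular category.
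\end{abstract}

\maketitle

\section{Introduction}

All categories in this paper are linear over $\mathbb{C}$. A \emph{pivotal structure} of a fusion category $\cC$ is an isomorphism $\id_{\cC}\to(-)^{**}$ of tensor functors. It is \emph{spherical} if the associated left and right traces agree. Etingof, Nikshych and Ostrik conjectured that a pivotal structure always exists \cite[Conjecture 2.8]{ENO}.

Shimizu \cite{Shi} classified the pivotal structures of the Drinfeld center $\cZ(\cC)$. They correspond to classes of pairs $(\beta,j)$, where $\beta\in\cC$ is invertible and $j$ is a monoidal isomorphism from $\beta\otimes(-)\otimes\beta^*$ to $(-)^{**}$. His theorem leaves open whether such a pair exists. This question is the Morita invariant part of the conjecture, and it is equivalent to the conjecture for braided fusion categories. Its spherical version asks whether every non-degenerate braided fusion category is modular.

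The answer is positive for pseudo-unitary categories \cite[Proposition 8.23]{ENO}, hence for Deligne products of their Galois conjugates. However, extending a pivotal structure to a group extension meets cohomological obstructions \cite{CJN}. The braided conjecture has recently been shown by Li and Ruan \cite{LR} to be equivalent to a positivity property of dimensions on the M\"uger center. In this paper, we show that the whole problem is concentrated in simple categories.

To state the result, we need some notation. Put $\rho(\cC)=\dim(\cC)/\FP(\cC)$. A \emph{Frobenius--Perron object} (\emph{FP object}) of a braided fusion category $\cB$ is a self-dual simple object $Y$ whose squared norm is $|Y|^2=\rho(\cB)$. We call a braided fusion category $\cS$ \emph{simple} if it is not symmetric, $\cS_{\ad}=\cS$, and each proper fusion subcategory is $\Vect$ or $\sVec$. The finite group $\Gamma=\Autbr(\cS)$ of classes of braided autoequivalences acts on such an $\cS$ canonically. We say that $\cS$ is \emph{equivariantly spherical} if some FP object of $\cS$ lifts to a self-dual object of the equivariantization $\cS^{\Gamma}$. Finally, the \emph{simple factors} of a non-degenerate braided fusion category are the simple subcategories of its core in the sense of \cite{DGNO}. Our main result is the following.

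\begin{theorem}\label{thm:main}
A non-degenerate braided fusion category whose simple factors are equivariantly spherical admits a spherical structure. Moreover, the following assertions are equivalent:
\begin{enumerate}
\item[(a)] The Drinfeld center of every fusion category is spherical.
\item[(b)] Every braided fusion category is spherical.
\item[(c)] Every simple braided fusion category is equivariantly spherical.
\end{enumerate}
\end{theorem}

The condition can often be verified. A simple category $\cS$ has a minimal non-degenerate extension $\cB$, and the restriction map $\Autbr(\cB)\to\Gamma$ is surjective (Lemma~\ref{lem:extend}). We call $\cS$ \emph{unobstructed} if this map has a section for some $\cB$. This is automatic when $\cS$ is non-degenerate or $\Gamma$ is trivial.

\begin{theorem}\label{thm:criteria}
A simple braided fusion category $\cS$ is equivariantly spherical in each of the following cases:
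\begin{enumerate}
\item $\cS$ is pseudo-unitary.
\item $\cS$ is non-degenerate and $\Gamma$ has odd order.
\item $\cS=\cS_0^{\sigma}$ for an equivariantly spherical $\cS_0$ and $\sigma\in\Aut(\mathbb{C})$, where either $\cS_0$ is unobstructed or $\sigma(\sqrt2)=\sqrt2$.
\item $\cS$ is Galois conjugate to a pseudo-unitary category and $\sqrt2\notin\mathbb{Q}(\FP(\cS))$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:class}
Consider the pseudo-unitary fusion categories, together with all Galois conjugates of those whose Frobenius--Perron dimensions generate a field not containing $\sqrt2$. Let $\cC$ be obtained from such categories by any finite sequence of Deligne products, Morita equivalences, group extensions, equivariantizations and de-equivariantizations. Then $\cZ(\cC)$ is modular, and the double dual functor of $\cC$ is conjugation by an invertible object. If $\cC$ is braided, it is spherical. If $\cC$ has no non-trivial invertible object, it is pivotal.
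\end{corollary}

Different Galois automorphisms may be used for different building blocks, so $\cC$ need not have a pseudo-unitary Galois conjugate. The same methods give a statement with no hypothesis on simple factors.

\begin{theorem}\label{thm:witt}
Every non-degenerate braided fusion category is the condensation of a modular category by a Tannakian subcategory $\Rep(\mathbb{Z}/2)$. In particular, every element of the Witt group of \cite{DMNO} is the class of a modular category.
\end{theorem}

We do not decide whether (a)--(c) hold. What remains open is assertion (c) for the simple categories not covered by Theorem~\ref{thm:criteria}.

Several ingredients have earlier sources. For pivotal categories, the FP object goes back to \cite[Proposition 8.22]{ENO}. It is used together with centralizers in \cite{LR,ABC}, and \cite{LR} also enlarges Tannakian subcategories to control dimensions. We use it in reverse, to produce a pivotal structure. Simple factors are modeled on the factorization theorems of \cite{Mu,DNO}. The obstruction to lifting a group action to a minimal extension is studied in \cite{GV}.

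The paper is organized as follows. Section~\ref{sec:prelim} recalls pivotalization and crossed extensions. Section~\ref{sec:FP} relates FP objects to spherical structures and establishes the basic properties of simple factors. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, whose plan is explained in \S\ref{subsec:outline}. The remaining results are proved in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dimensions and centralizers}

We refer to \cite{EGNO,DGNO} for fusion categories. One has $\rho(\cC)\le1$, and $\cC$ is \emph{pseudo-unitary} if equality holds. Weakly integral categories, in particular nilpotent ones, are pseudo-unitary \cite[Propositions 8.21 and 8.24]{ENO}. We call $\cC$ \emph{perfect} if $\cC_{\ad}=\cC$. In that case $\id_{\cC}$ has no non-trivial tensor automorphism. Hence a perfect category has at most one pivotal structure, and a group action on it is determined by a homomorphism to its group of classes of autoequivalences.

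We write $\cD'$ for the centralizer of a fusion subcategory $\cD$ of a braided fusion category $\cB$. Invertible objects centralize $\cB_{\ad}$. If $\cB$ is non-degenerate, then by \cite[Section 3]{DGNO}
\begin{equation}\label{eq:cent}
\cD''=\cD,\qquad \rho(\cB)=\rho(\cD)\rho(\cD'),\qquad \cB_{\ad}=(\cB_{\pt})'.
\end{equation}
The non-trivial simple object of $\sVec$ is denoted by $\psi$. If $\psi$ centralizes a simple object $X$, then $\psi\otimes X\not\cong X$ \cite[Proposition 2.6]{ENO2}.

Suppose that $\cB$ is spherical, with dimensions $d$, twist $\theta$ and $S$-matrix $s$. A simple object $W$ lies in $\cD'$ if and only if $s_{X,W}=d(X)d(W)$ for all $X\in\Irr(\cD)$. The sum $\sum_{X\in\Irr(\cD)}d(X)s_{X,W}$ equals $d(W)\dim(\cD)$ in this case and vanishes otherwise \cite[Section 2]{Mu}. The map $h_Y(X)=s_{X,Y}/d(Y)$ is a character of the Grothendieck ring for each simple $Y$. Expanding $s_{X,Y}s_{X,Z^*}=d(X)\sum_W N_{YZ^*}^W s_{X,W}$, we obtain
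\begin{equation}\label{eq:orth}
\sum_{X\in\Irr(\cD)}h_Y(X)\overline{h_Z(X)}
=\frac{\dim(\cD)}{d(Y)d(Z)}\sum_{W\in\Irr(\cD')}N_{YZ^*}^{W}\,d(W).
\end{equation}

\subsection{Pivotalization}\label{subsec:piv}

The double dual functor defines a canonical action of $\mathbb{Z}/2$ on a fusion category $\cC$. The equivariantization $\widetilde{\cC}$ is spherical \cite[Section 7.21]{EGNO}. A simple object $X$ has two lifts $(X,\pm\varphi)$, where $\varphi:X\to X^{**}$. Their dimensions are the two square roots of $|X|^2$. We denote the non-trivial lift of $\one$ by $\epsilon$, so that $d(\epsilon)=-1$. A braiding of $\cC$ lifts to $\widetilde{\cC}$.

A \emph{grading character} is a function $\chi$ from simple objects to $\mathbb{C}^\times$ such that $\chi(Z)=\chi(X)\chi(Y)$ whenever $Z\subset X\otimes Y$. The formula $j_X=\chi(X,\varphi)\varphi$ is a bijection between the pivotal structures $j$ of $\cC$ and the grading characters $\chi$ of $\widetilde{\cC}$ with $\chi(\epsilon)=-1$. The left and right dimensions for $j$ are $\chi d$ and $\chi^{-1}d$. Thus $j$ is spherical if and only if $\chi^2=1$.

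\subsection{Crossed extensions}\label{subsec:crossed}

Let $\cM$ be non-degenerate and $\cE=\Rep(G)\subset\cM$ Tannakian. Then $\cM=\cF^G$ for a faithfully graded braided $G$-crossed category $\cF=\bigoplus_g\cF_g$. The component $\cK=\cF_e$ is non-degenerate and $\cE'=\cK^G$. We call $\cK=\cM\cond\cE$ the \emph{condensation} of $\cM$, and $\cF$ a \emph{crossed extension} of $\cK$. Conversely, $\cF^G$ is non-degenerate for every crossed extension of a non-degenerate category \cite[Section 4]{DGNO}. We have $\rho(\cM)=\rho(\cK^G)=\rho(\cK)$.

For $Y\in\cK$ and $X\in\cF_g$, the crossed braidings compose to a morphism
\[
m_{Y,X}:Y\otimes X\to g(Y)\otimes X .
\]
The double braiding of $(Y,u)\in\cK^G$ with an object of $\cM$ is $(u_g\otimes\id)\circ m_{Y,X}$ on its component $X$ of degree $g$. In particular, for a normal subgroup $N$, the centralizer of $\Rep(G/N)$ consists of the objects supported on $N$. The component $\cF_g$ contains an invertible object if and only if $g$ acts on $\cK$ by a functor isomorphic to the identity \cite[Theorem 1.1]{ENO3}.

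A homomorphism $G\to\Autbr(\cK)$ comes from a crossed extension if and only if two obstructions vanish \cite[Theorems 1.3 and 7.12]{ENO3}. The first lies in $H^3$ with finite coefficients and is the obstruction to lifting the homomorphism to an action. The second lies in $H^4(G,\mathbb{C}^\times)$. Both are compatible with inflation.

\begin{lemma}\label{lem:gauge}
Let $\pi$ be the fundamental group of a finite connected graph or of a closed surface, with negative Euler characteristic. Every homomorphism $\pi\to\Autbr(\cK)$ factors through a finite quotient $G$ which has no central involution and over which it comes from a crossed extension.
\end{lemma}

\begin{proof}
The group $\pi$ has cohomological dimension at most two and is good in the sense of Serre \cite[I.2.6]{Se}, \cite{GJZ}. So a class of degree at least three on a finite quotient, with finite coefficients or coefficients in $\mathbb{C}^\times$, dies on a larger finite quotient. Hence a crossed extension exists over some finite quotient $G_1=\pi/R$.

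A non-trivial element of $G_1$ acts on the corresponding covering space without fixed points. By the Lefschetz formula, its trace on $H_1(R,\mathbb{Q})$ is at most $2$, while this space has dimension at least $3$. Thus $G_1$ acts faithfully on $H_1(R,\mathbb{Q})$, and on $H_1(R,\mathbb{F}_3)$ by Minkowski's lemma. The center of $G=\pi/R^3[R,R]$ therefore lies in the $3$-group $H_1(R,\mathbb{F}_3)$. Now pull the extension back to $G$.
\end{proof}

\subsection{The class of an invariant object}\label{subsec:eta}

Let a finite group $G$ act on a braided fusion category $\cK$. Let $Y$ be a self-dual simple object whose isomorphism class is $G$-invariant, and fix a non-zero pairing $Y\otimes Y\to\one$. The pairs $(g,u)$, where $u:g(Y)\to Y$ preserves the pairing, form a central extension of $G$ by $\{\pm1\}$. We denote its class by $\eta(Y)\in H^2(G,\mathbb{F}_2)$. It vanishes if and only if $Y$ lifts to a self-dual object of $\cK^G$. If $Y$ and $Z$ centralize each other and $Y\otimes Z$ is simple, then $\eta(Y\otimes Z)=\eta(Y)+\eta(Z)$.

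Every $a\in H_2(G,\mathbb{F}_2)$ is represented by a homomorphism $\pi\to G$, where $\pi$ is the group of a closed connected surface of negative Euler characteristic, possibly non-orientable. Write $\pi=\langle x_1,\dots,x_r\mid w\rangle$ with the standard relator. Then $(-1)^{\langle\eta(Y),a\rangle}$ is the value of $w$ at arbitrary lifts of the $x_i$ to the central extension.

\section{Frobenius--Perron objects and simple factors}\label{sec:FP}

\subsection{Frobenius--Perron objects}

The next lemma turns the existence of a spherical structure into the existence of one object.

\begin{lemma}\label{lem:FP}
Let $\cB$ be a braided fusion category whose M\"uger center is $\Vect$ or $\sVec$. Then $|Y|^2\ge\rho(\cB)$ for every simple $Y$. The relation
\begin{equation}\label{eq:FP}
s_{X,Y}=d(Y)\FP(X)\qquad(X\in\Irr(\cB))
\end{equation}
is a bijection between the FP objects $Y$, taken up to tensoring with $\psi$, and the spherical structures of $\cB$ with $d(\psi)=1$. (In the non-degenerate case, omit the references to $\psi$.)
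\end{lemma}

\begin{proof}
The M\"uger center $\cT$ of $\widetilde{\cB}$ is the preimage of that of $\cB$. It is pointed and acts freely on $\Irr(\widetilde{\cB})$. The character $h_Y$ depends only on the $\cT$-orbit of $Y$ and agrees with $d$ on $\cT$. By \eqref{eq:orth}, different orbits give orthogonal characters. The quotient of the complexified Grothendieck ring by the relations $T=d(T)$, $T\in\Irr(\cT)$, has dimension equal to the number of orbits. Hence the $h_Y$ are all the characters that agree with $d$ on $\cT$.

Again by \eqref{eq:orth},
\[
\sum_{X\in\Irr(\widetilde{\cB})}|h_Y(X)|^2=\dim(\widetilde{\cB})/|Y|^2 .
\]
Since $|h_Y(X)|\le\FP(X)$, we get $|Y|^2\ge\rho(\cB)$, with equality if and only if $|h_Y|=\FP$. By the equality case of the triangle inequality, this means that $h_Y=\chi\FP$ for a grading character $\chi$. Every grading character agreeing with $d$ on $\cT$ arises in this way. By \S\ref{subsec:piv}, these characters correspond to the pivotal structures of $\cB$ for which $\psi$ has dimension $1$.

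Such a structure is spherical if and only if $h_Y$ is real, that is, $Y^*$ is isomorphic in $\cB$ to $Y$ or $\psi\otimes Y$. For a spherical structure the second case is impossible, because $\theta_{Y^*}=\theta_Y$ and $\theta_{\psi\otimes Y}=-\theta_Y$. Finally, the $S$-matrix of this structure is $\chi(X)\chi(Y)s_{X,Y}$, which gives \eqref{eq:FP}.
\end{proof}

By \eqref{eq:FP}, the FP object of a spherical structure centralizes a fusion subcategory $\cN$ if and only if $d=\FP$ on $\cN$. In that case we say that the structure is \emph{positive on} $\cN$.

\begin{lemma}\label{lem:descend}
Let $\cF$ be a $G$-crossed extension of a non-degenerate category $\cK$. Suppose that $\cF^G$ has a spherical structure which is positive on $\Rep(G)$. Then its FP object $\mathbf{Y}$ lies in $\cK^G$, and the underlying object $Y$ is an FP object of $\cK$. In particular, $\eta(Y)=0$ in $H^2(G,\mathbb{F}_2)$.
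\end{lemma}

\begin{proof}
We have $\mathbf{Y}\in\Rep(G)'=\cK^G$. By positivity, the spherical structure of $\cK^G$ descends to a $G$-invariant one on $\cK$. Let the underlying object of $\mathbf{Y}$ have length $l$, and let $Y$ be a simple constituent. All constituents are conjugate under $G$, so
\[
\rho(\cK)=|\mathbf{Y}|^2=l^2|Y|^2\ge l^2\rho(\cK).
\]
Hence $l=1$.
\end{proof}

\subsection{Simple subcategories}

For a simple category $\cS$, the M\"uger center equals $\cS_{\pt}$. It is $\Vect$ or $\sVec$ and contains every proper fusion subcategory.

\begin{lemma}\label{lem:commute}
Let $\cS$ be a simple subcategory of a braided fusion category, and let $\cD$ be a fusion subcategory not containing $\cS$. Then $X\otimes Y$ is simple for all simple $X\in\cS$ and $Y\in\cD$. Moreover, $\cS$ centralizes $\cD$, and $\rho(\cS\vee\cD)=\rho(\cS)\rho(\cD)$.
\end{lemma}

\begin{proof}
We have $\cS\cap\cD\subset\cS_{\pt}$, and $\psi$ does not occur in $X^*\otimes X$. So
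\[
\End(X\otimes Y)\cong\Hom(X^*\otimes X,Y\otimes Y^*)
\]
is one-dimensional. The double braiding of $X$ and $Y$ is therefore a scalar. The same then holds for $X\otimes X^*$ and $Y$, and this scalar is $1$ because $\one\subset X\otimes X^*$. Thus $\cS=\cS_{\ad}$ centralizes $\cD$.

The same Hom-space computation shows that each simple object of $\cS\vee\cD$ is of the form $X\otimes Y$ in exactly $|\Irr(\cS\cap\cD)|$ ways. Since $|X\otimes Y|^2=|X|^2|Y|^2$, the last assertion follows.
\end{proof}

Let $\cK$ be non-degenerate with simple subcategories $\cS_1,\dots,\cS_n$, and put $\Sigma(\cK)=\cS_1\vee\dots\vee\cS_n$. The $\cS_i$ centralize each other. As they are not symmetric, none lies in the subcategory generated by the others. We call $\cK$ \emph{reduced} if $\Sigma(\cK)'$ is nilpotent. In that case \eqref{eq:cent} and Lemma~\ref{lem:commute} give
\begin{equation}\label{eq:product}
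\rho(\cK)=\rho(\cS_1)\cdots\rho(\cS_n).
\end{equation}

\begin{lemma}\label{lem:reduced}
Let a finite group $G$ act on a non-degenerate category $\cK$ with no non-trivial $G$-stable Tannakian subcategory. Then $\cK$ is reduced.
\end{lemma}

\begin{proof}
The category $\cK_{\pt}\cap\cK_{\ad}$ is symmetric. Its maximal Tannakian subcategory is $G$-stable, hence trivial. So $\cK_{\pt}\cap\cK_{\ad}$ is $\Vect$ or $\sVec$.

Suppose that $\Sigma(\cK)'$ is not nilpotent, and choose in it a minimal non-trivial perfect subcategory $\cD$. Then $\cD\subset\cK_{\ad}$, so $\cD_{\pt}\subset\sVec$, and $\cD_{\pt}$ centralizes $\cD$. By minimality, a proper subcategory of $\cD$ is nilpotent. If it were not pointed, it would contain a non-invertible simple $X$ with $X\otimes X^*$ pointed. This would give $\psi\otimes X\cong X$, which is impossible. Hence every proper subcategory of $\cD$ is $\Vect$ or $\sVec$.

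If $\cD$ is not symmetric, it is simple. Then $\cD\subset\Sigma(\cK)\cap\Sigma(\cK)'$, so it is symmetric after all. A perfect symmetric category is Tannakian, because its maximal Tannakian subcategory contains its adjoint subcategory. Thus $\cD$ is Tannakian and has no proper non-trivial subcategory. Distinct $G$-translates of $\cD$ intersect trivially, so they centralize each other by the proof of Lemma~\ref{lem:commute}. They generate a $G$-stable perfect symmetric subcategory, contrary to the hypothesis.
\end{proof}

\subsection{Simple factors}

Let $\cB$ be non-degenerate and let $\cE=\Rep(G)$ be a maximal Tannakian subcategory. The \emph{core} $\cK=\cB\cond\cE$ does not depend on $\cE$ up to equivalence \cite[Theorem 5.9]{DGNO}. If $\cD\subset\cK$ is $G$-stable and Tannakian, then $\cD^G\supset\cE$ is Tannakian, so $\cD$ is trivial. Hence the core is reduced. Recall that its simple subcategories are the simple factors of $\cB$.

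\begin{lemma}\label{lem:JH}
Every condensation of $\cB$ has the same simple factors as $\cB$. The simple factors of $\cB_1\boxtimes\cB_2$ are those of $\cB_1$ together with those of $\cB_2$.
\end{lemma}

\begin{proof}
First let $\cK$ be reduced, let $\cE\subset\cK$ be Tannakian, and let $F:\cE'\to\cK\cond\cE$ be the canonical braided functor. Each $\cS_i$ meets $\cE$ trivially and centralizes it. So the $F(\cS_i)\simeq\cS_i$ are simple and centralize each other, hence are distinct. Their joint centralizer is generated by the image of a subcategory of $\Sigma(\cK)'$, so it is nilpotent. By Lemma~\ref{lem:commute}, there are no further simple subcategories. Thus $\cK\cond\cE$ is reduced, with the same simple subcategories as $\cK$. In particular, the simple factors of a reduced category are its simple subcategories.

We prove the first assertion by induction on $\FP(\cB)$. Let $\cE\subset\cB$ be Tannakian and non-trivial. Enlarging $\cE$ to a maximal one shows that the core of $\cB$ is a condensation of $\cB\cond\cE$. By induction, $\cB\cond\cE$ has the same simple factors as this core, and these are the simple factors of $\cB$.

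For the second assertion, note that the product of the two cores is a condensation of $\cB_1\boxtimes\cB_2$. By Lemma~\ref{lem:commute}, it is reduced and its simple subcategories are those of the two cores.
\end{proof}

\section{Spherical structures of the Drinfeld center}\label{sec:main}

\subsection{Outline of this section}\label{subsec:outline}

We prove Theorem~\ref{thm:main}. The first assertion is proved in \S\ref{subsec:suff} by multiplying the FP objects of the simple factors. It shows that (c) implies (a). A braided fusion category embeds in its center, so (a) and (b) are equivalent. In \S\ref{subsec:crossed-simple}, we describe the crossed extensions attached to a simple category. In \S\ref{subsec:nec}, we use them, together with surface groups and Galois conjugation, to deduce (c) from (b).

\subsection{Construction of a spherical structure}\label{subsec:suff}

Let $\cB$ be non-degenerate with core $\cK=\cB\cond\Rep(G)$. Suppose that the simple subcategories $\cS_1,\dots,\cS_n$ of $\cK$ are equivariantly spherical.

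The group $G$ permutes the $\cS_i$. The stabilizer of $\cS_i$ acts on it through $\Autbr(\cS_i)$. So $\cS_i$ has an FP object with an equivariant structure for the stabilizer and an invariant non-zero self-pairing. Choose such data for one $i$ in each orbit, and transport them by coset representatives. We obtain FP objects $Y_i\in\cS_i$, pairings $e_i:Y_i\otimes Y_i\to\one$, and isomorphisms
\[
u_{g,i}:g(Y_i)\to Y_{gi}\qquad(g\in G)
\]
that preserve the pairings and satisfy $u_{gh,i}=u_{g,hi}\circ g(u_{h,i})$. Here we suppress the structure isomorphisms of the action.

Put $Y=Y_1\otimes\dots\otimes Y_n$. Distinct $Y_i$ centralize each other. Therefore the braiding gives canonical isomorphisms between the products of the $Y_i$ in different orders. Composing $\bigotimes_iu_{g,i}$ with the reordering defines an equivariant structure on $Y$. It preserves the pairing $\bigotimes_ie_i$, whose definition also interchanges only factors with different indices. Thus $Y$ lifts to a self-dual object $\mathbf{Y}\in\cK^G\subset\cB$.

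By Lemma~\ref{lem:commute}, $Y$ is simple. By \eqref{eq:product},
\[
|\mathbf{Y}|^2=\prod_i|Y_i|^2=\prod_i\rho(\cS_i)=\rho(\cK)=\rho(\cB).
\]
So $\mathbf{Y}$ is an FP object of $\cB$, and $\cB$ is spherical by Lemma~\ref{lem:FP}. \qed

\subsection{Crossed extensions attached to a simple category}\label{subsec:crossed-simple}

Fix a simple category $\cS$ and put $\Gamma=\Autbr(\cS)$. If $\cS$ is non-degenerate, put $\cB=\cS$. Otherwise let $\cB$ be a minimal non-degenerate extension, which exists by \cite{JFR}. Thus $\cS'=\cS_{\pt}$ in $\cB$, and $\cB_{\ad}=\cS$. In the degenerate case, $\FP(\cB)=2\FP(\cS)$. The following lemma is known from the theory of minimal extensions \cite{LKW}; we include a proof.

\begin{lemma}\label{lem:extend}
The restriction map $\Autbr(\cB)\to\Gamma$ is surjective.
\end{lemma}

\begin{proof}
We use \cite[Theorem 3.6]{DNO}. Connected \'etale algebras in $\cB\boxtimes\cB^{\mathrm{rev}}$ that meet both factors trivially correspond to braided equivalences $\phi$ between fusion subcategories of $\cB$, the algebra being $A_\phi=\bigoplus_X\phi(X)\boxtimes X^*$.

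Let $\phi\in\Gamma$. The category of local $A_\phi$-modules is Witt trivial, so $A_\phi$ lies in a Lagrangian algebra $L$ \cite{DMNO}. If $X\boxtimes\one\subset L$ with $X$ simple, then the free $A_\phi$-module on $X\boxtimes\one$ is simple and embeds in $L$. It is therefore local, whence $X\in\cS'$. Since $\sVec$ has no non-trivial connected \'etale algebra, $L$ meets the first factor trivially, and likewise the second. So $L=A_{\phi_1}$, and $\phi_1$ is defined on all of $\cB$ by dimensions. It preserves $\cS=\cB_{\ad}$, and the inclusion $A_\phi\subset L$ shows that it extends $\phi$.
\end{proof}

Let $\cF$ be a $G$-crossed extension of $\cB$, and put $\cM=\cF^G$. Let $N$ be the kernel of $G\to\Gamma$. For $g\in N$, there is a unique monoidal isomorphism $\tau_g:\id_{\cS}\to g|_{\cS}$. The category $\cS^{G/N}$ is the subcategory of $\cS^G$ consisting of the $(Y,u)$ with $u_g=\tau_g^{-1}$ for $g\in N$. Let $\cN$ be its centralizer in $\cM$.

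\begin{lemma}\label{lem:L}
We have $\cN=\cL^G$, where $\cL=\bigoplus_{g\in N}\cL_g$ and
\[
\cL_g=\{X\in\cF_g\mid m_{Y,X}=\tau_{g,Y}\otimes\id_X\text{ for all }Y\in\cS\}.
\]
Each $\cL_g$ is non-zero. If $g$ acts trivially on $\cB$, its simple objects are invertible. Otherwise it has one simple object $X$, and $X\otimes X^*\cong\one\oplus\psi$.
\end{lemma}

\begin{proof}
The category $\cN$ contains $\Rep(G)$, so $\cN=\cL^G$ for a $G$-stable graded subcategory $\cL\subset\cF$. Since $\cN'\cap\Rep(G)=\Rep(G/N)$, the support of $\cL$ is exactly $N$. Every object of $\cS$ is a summand of an object underlying one of $\cS^{G/N}$. So the formula for the double braiding in \S\ref{subsec:crossed} gives the description of $\cL_g$.

In particular $\cL_e=\cS'$ is $\Vect$ or $\sVec$, and $\FP(\cL_g)=\FP(\cL_e)$. Hence $\cL_g$ has one of the two stated forms. If it contains an invertible object, then $g$ acts trivially on $\cB$.

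Conversely, let $g$ act trivially, so that $\cF_g$ contains an invertible object $U$. Suppose that $X\in\cL_g$ satisfies $X\otimes X^*\cong\one\oplus\psi$. Then $X\otimes U^*\in\cB$ generates a nilpotent subcategory. By Lemma~\ref{lem:commute}, it lies in $\cS'=\sVec$. This is impossible, as its dimension is $\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:sign}
Suppose that $\cS$ is spherical with $d(\psi)=1$, and that $\cM$ has a spherical structure which is positive on $\Rep(G)$. Then the FP object of $\cM$ is $(Y,u)$ for an FP object $Y$ of $\cS$. The scalars $\lambda(g)=u_g\circ\tau_{g,Y}$ form a homomorphism $\lambda:N\to\{\pm1\}$, and
\begin{equation}\label{eq:sign}
d(\mathbf{X})=\lambda(g)\FP(\mathbf{X})
\end{equation}
for every simple $\mathbf{X}\in\cN$ with a non-zero component of degree $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:descend}, the FP object is $\mathbf{Y}=(Y,u)$ with $Y$ an FP object of $\cB$. The spherical structure of $\cB$ attached to $Y$ restricts to the unique one of $\cS$. It is thus positive on $\cS'$, so $Y\in\cS$. Also $\rho(\cB)=\rho(\cS)$.

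Both $u_g$ and $\tau_g$ preserve the self-pairing of $Y$, so $\lambda(g)=\pm1$. By the uniqueness of $\tau_g$, the map $\lambda$ is a homomorphism invariant under conjugation by $G$. By Lemma~\ref{lem:L}, the double braiding of $\mathbf{Y}$ and $\mathbf{X}$ is the scalar $\lambda(g)$. Now \eqref{eq:sign} follows from \eqref{eq:FP}.
\end{proof}

\subsection{Necessity of the condition}\label{subsec:nec}

Assume that every braided fusion category is spherical. Let $\cS$, $\Gamma$ and $\cB$ be as above. We show that $\cS$ is equivariantly spherical.

\begin{claim}\label{claim:psi}
If $\cS$ is degenerate, then $d(\psi)=1$ for its unique spherical structure.
\end{claim}

\begin{proof}
Let $\cT$ be the adjoint subcategory of the unitary $\mathfrak{sl}_2$ category of level $6$. It is perfect and pseudo-unitary, with M\"uger center $\sVec$. The de-equivariantization of $\cS\boxtimes\cT$ by the boson $\psi\boxtimes\psi$ is braided and contains $\cS$ and $\cT$ with a common $\psi$. A spherical structure on it restricts to the unique ones on $\cS$ and $\cT$, and the latter is positive.
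\end{proof}

By Lemma~\ref{lem:FP}, $\cS$ has an FP object $Y$. The only other one is $\psi\otimes Y$, in the degenerate case. These are also the FP objects of $\cB$, as in the proof of Lemma~\ref{lem:sign}. They have opposite twists, so each is $\Gamma$-invariant. Put $\omega=\eta(\psi)\in H^2(\Gamma,\mathbb{F}_2)$, or $\omega=0$ if $\cS$ is non-degenerate. We must show that $\eta(Y)\in\{0,\omega\}$.

Suppose not. Then there is $a\in H_2(\Gamma,\mathbb{F}_2)$ with
\[
\langle\eta(Y),a\rangle=1,\qquad\langle\omega,a\rangle=0 .
\]
Represent $a$ by a surface group $\pi=F/\langle\!\langle w\rangle\!\rangle\to\Gamma$ as in \S\ref{subsec:eta}, with $F$ free. By Lemma~\ref{lem:extend}, we can lift this to a homomorphism $f:F\to\Autbr(\cB)$.

A spherical structure of $\Rep(G)$ differs from the positive one by a central element of order at most two. Hence, for every extension provided by Lemma~\ref{lem:gauge}, the category $\cF^G$ has a spherical structure that is positive on $\Rep(G)$, and Lemma~\ref{lem:descend} applies.

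\begin{claim}\label{claim:w}
We have $f(w)\ne1$. In particular, $\cS$ is degenerate.
\end{claim}

\begin{proof}
Otherwise $f$ factors through $\pi$. By Lemmas~\ref{lem:gauge} and~\ref{lem:descend}, one of the classes $\eta(Y)$ and $\eta(Y)+\omega$ vanishes on a finite quotient of $\pi$. But both pair non-trivially with $a$.
\end{proof}

Apply Lemma~\ref{lem:gauge} to $f$, and let $G$, $\cF$, $\cM$ and $\cL$ be the resulting data. The image of $w$ in $G$ lies in $N$; we denote it again by $w$. By Claim~\ref{claim:w} and Lemma~\ref{lem:L}, $\cL_w$ contains a simple object $X$ with $X\otimes X^*\cong\one\oplus\psi$. Choose $\sigma\in\Aut(\mathbb{C})$ with $\sigma(\sqrt2)=-\sqrt2$.

\begin{claim}\label{claim:conj}
The category $\cS^\sigma$ has an FP object $Z$ with $\langle\eta(Z),a\rangle=0$.
\end{claim}

\begin{proof}
In Lemma~\ref{lem:sign} we have $\lambda(w)=-1$, by \S\ref{subsec:eta} and the choice of $a$. Let $\mathbf{X}\in\cN$ be a simple object containing $X$. Its Frobenius--Perron dimension lies in $\sqrt2\,\mathbb{Z}$, so \eqref{eq:sign} gives $\sigma(d(\mathbf{X}))=\FP(\mathbf{X})$.

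The conjugate spherical structure of $\cM^\sigma$ is still positive on $\Rep(G)$. Lemma~\ref{lem:sign} applied to it gives an FP object $Z\in\cS^\sigma$ whose character takes the value $1$ at $w$. This means that $\langle\eta(Z),a\rangle=0$.
\end{proof}

The object $b=\psi\boxtimes\psi^\sigma\in\cB\boxtimes\cB^\sigma$ is a boson. For $g\in G$, an isomorphism $v_g:g(\psi)\to\psi$ preserving the pairing is unique up to sign. So the isomorphisms $v_g\boxtimes v_g^\sigma$ make the \'etale algebra $A=\one\oplus b$ equivariant. Let $\cK$ be the non-degenerate category of local $A$-modules. It carries an action of $G$, and it contains $\cS$ and $\cS^\sigma$ with a common $\psi$.

\begin{claim}\label{claim:K}
The element $w$ acts trivially on $\cK$.
\end{claim}

\begin{proof}
The category $\bigoplus_g\cF_g\boxtimes\cF_g^\sigma$ is a crossed extension of $\cB\boxtimes\cB^\sigma$. Take local $A$-modules in its equivariantization, and then de-equivariantize by $G$. The result is a crossed extension of $\cK$. Its component of degree $g$ consists of the $A$-modules $U\in\cF_g\boxtimes\cF_g^\sigma$ whose action is unchanged by the double braiding $((v_g\boxtimes v_g^\sigma)\otimes\id)\circ m_{b,U}$.

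We have $v_w=\pm\tau_{w,\psi}^{-1}$, and the two signs cancel in $v_w\boxtimes v_w^\sigma$. Since $X\in\cL_w$, the double braiding of $b$ with $X\boxtimes X^\sigma$ is therefore the identity. So the free $A$-module on $X\boxtimes X^\sigma$ belongs to the component of degree $w$. It has Frobenius--Perron dimension $2$. Its endomorphism algebra has dimension $2$, because $b\otimes(X\boxtimes X^\sigma)\cong X\boxtimes X^\sigma$. Hence it is a sum of two invertible objects, and the claim follows.
\end{proof}

We thus have a homomorphism $\pi\to\Autbr(\cK)$, which acts on $\cS$ and $\cS^\sigma$ through the given map $\pi\to\Gamma$. The perfect subcategory $\cS\vee\cS^\sigma$ has index two in $\cK$. So $\cK$ has at most two spherical structures, and at most two FP objects. Since $\rho(\cK)=\rho(\cS)\rho(\cS^\sigma)$, these objects are $Y\otimes Z$ and $\psi\otimes Y\otimes Z$.

By Claim~\ref{claim:conj}, the classes of both objects pair non-trivially with $a$. On the other hand, Lemmas~\ref{lem:gauge} and~\ref{lem:descend} show that one of these classes vanishes on a finite quotient of $\pi$. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

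\section{Further applications and remarks}\label{sec:appl}

\subsection{Equivariantly spherical categories}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
(1) The unit object is an FP object.

(2) The double dual functor is an element of $\Gamma$ of order at most two, so $\cS$ is pivotal. The pivotal structure is unique. Its grading character therefore equals its own complex conjugate, so the structure is spherical. The FP object is unique, hence $\Gamma$-invariant, and $H^2(\Gamma,\mathbb{F}_2)=0$.

(3) We use the notation of \S\ref{subsec:crossed-simple} for $\cS_0$. Choose a subgroup of $\Autbr(\cB)$ mapping onto $\Gamma$, and isomorphically so if $\cS_0$ is unobstructed. Write it as a quotient of a free group and apply Lemma~\ref{lem:gauge}. Then $G/N=\Gamma$. By Lemma~\ref{lem:L}, the Frobenius--Perron dimensions of the simple objects of $\cN$ lie in $\mathbb{Z}\cup\sqrt2\,\mathbb{Z}$. They lie in $\mathbb{Z}$ in the unobstructed case, where $N$ acts trivially on $\cB$. In either case they are fixed by $\sigma$.

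By assumption, $\cS_0^\Gamma$ contains a self-dual simple object of squared norm $\rho(\cS_0)=\rho(\cM)$. It is an FP object of $\cM$ and centralizes $\cN$. The corresponding spherical structure is thus positive on $\cN$. Its conjugate is positive on $\cN^\sigma\supset\Rep(G)$. Moreover, $\cS_0$ is spherical with $d(\psi)=1$ by Lemma~\ref{lem:FP}, and so is $\cS_0^\sigma$. Lemma~\ref{lem:sign} applied to $\cM^\sigma$ now gives $\lambda=1$. Hence the FP object of $\cM^\sigma$ lies in $(\cS_0^\sigma)^\Gamma$, and it lifts an FP object of $\cS_0^\sigma$.

(4) Write $\cS=\cS_0^\sigma$ with $\cS_0$ pseudo-unitary. Choose $\sigma_1\in\Aut(\mathbb{C})$ that fixes $\FP(\cS)$ and agrees with $\sigma$ on $\sqrt2$. Then $\cS_0^{\sigma_1}$ is pseudo-unitary. Apply (1) and (3) to it, with the automorphism $\sigma\sigma_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The center is a Morita invariant and is compatible with Deligne products. If $\cD$ is an extension or an equivariantization of $\cC$, then $\cZ(\cC)$ is a condensation of $\cZ(\cD)$ \cite[Propositions 2.9 and 2.10]{ENO2}. By Lemma~\ref{lem:JH}, every simple factor of $\cZ(\cC)$ is therefore a simple factor of the center of a building block.

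If $\cC_0$ is pseudo-unitary, so is $\cZ(\cC_0)$, and so are its simple factors by \eqref{eq:product}. Their Frobenius--Perron dimensions lie in the field generated by those of the objects of $\cC_0$. Thus all simple factors of $\cZ(\cC)$ are covered by Theorem~\ref{thm:criteria}\,(1) or (4), and $\cZ(\cC)$ is spherical by Theorem~\ref{thm:main}.

A braided $\cC$ embeds in $\cZ(\cC)$, so it is spherical. The other assertions follow from \cite[Theorem 1.1]{Shi}.
\end{proof}

For example, the building blocks may include all Galois conjugates of the Haagerup categories, whose dimensions lie in $\mathbb{Q}(\sqrt{13})$. They may also include all Galois conjugates of the quantum group categories $\cC(\mathfrak{g},k)$ with $4\nmid\ell$, where $\ell=m(k+h^\vee)$ and $m$ is the lacing number. Indeed, their dimensions lie in the field of $2\ell$-th roots of unity.

\subsection{Modular representatives of Witt classes}

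\begin{proof}[Proof of Theorem~\ref{thm:witt}]
Let $\cB$ be non-degenerate, with the action of $\mathbb{Z}/2$ by the double dual functor. Since $H^4(\mathbb{Z}/2,\mathbb{C}^\times)=0$, this action comes from a crossed extension $\cF$. Put $\cM=\cF^{\mathbb{Z}/2}$, and let $\delta$ be the non-trivial simple object of $\Rep(\mathbb{Z}/2)\subset\cM$. Its centralizer $\cD=\widetilde{\cB}$ has a spherical structure $j$ with $d_j(\delta)=-1$. It suffices to show that $\cM$ is spherical.

The generator $g$ of $\mathbb{Z}/2$ fixes the class of every simple $y\in\cF$. For $y\in\cB$, this holds because $y^{**}\cong y$. For $y\in\cF_g$, it follows from $\one\subset y\otimes y^*\cong g(y^*)\otimes y$. Consequently $\delta\otimes Y\not\cong Y$ for every simple $Y\in\cM$.

Let $\widetilde{\cD}$ be the preimage of $\cD$ in $\widetilde{\cM}$. The structure $j$ gives a grading character $\chi$ of $\widetilde{\cD}$ with $\chi^2=1$ and $\chi(\epsilon)=-1$. The character $\chi\FP$ extends to the commutative Grothendieck ring of $\widetilde{\cM}$. By the proof of Lemma~\ref{lem:FP}, this extension is $h_Y$ for a simple $Y\in\cM$.

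The centralizer of $\widetilde{\cD}$ consists of the lifts of $\one$ and $\delta$, and it acts freely on $\Irr(\widetilde{\cM})$. So \eqref{eq:orth} gives $\FP(\widetilde{\cD})=\dim(\widetilde{\cD})/|Y|^2$, that is, $|Y|^2=\rho(\cM)$. Hence $h_Y/\FP$ is a grading character of $\widetilde{\cM}$ extending $\chi$. We denote it again by $\chi$. It defines a pivotal structure of $\cM$. Note that $Y\notin\cD$: otherwise $\chi=d$ on the lifts of $\delta$, which would give $d_j(\delta)=1$.

It remains to prove $\chi^2=1$. The character $\chi^2$ is trivial on $\cD$. So, if it is non-trivial, it equals the character $\kappa$ given by the double braiding with $\delta$. In that case
\[
h_{Y^*}=\overline{h_Y}=\kappa h_Y=h_{\delta\otimes Y},
\]
whence $Y^*\cong\delta\otimes Y$. Let $\theta$ be the twist of $\widetilde{\cM}$. Then $\vartheta=\chi\theta$ descends to $\cM$ and satisfies the balancing equation. As $\delta$ is a boson, $\vartheta_\delta=d_j(\delta)=-1$. Since $\kappa(Y)=-1$, we obtain
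\[
\vartheta_{\delta\otimes Y}=\kappa(Y)\vartheta_\delta\vartheta_Y=\vartheta_Y,
\qquad
\vartheta_{Y^*}=\chi(Y)^{-2}\vartheta_Y=-\vartheta_Y .
\]
This contradicts $Y^*\cong\delta\otimes Y$. Hence $\cM$ is modular. Finally, $\cB=\cM\cond\Rep(\mathbb{Z}/2)$ is Witt equivalent to $\cM$ \cite{DMNO}.
\end{proof}

\end{document}
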